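\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\epl}{\varepsilon}

\title{Discontinuity of the R\'enyi Entropy Rate of\\ Stationary Ergodic Processes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Wu, Li, Xu and Han that the R\'enyi entropy rate of a stationary ergodic process need not tend to its Shannon entropy rate as the order tends to $1$. By overwriting fair coin tosses on random intervals, we obtain an explicit binary process whose Shannon entropy rate is at least $1-\epl$ and whose R\'enyi entropy rate vanishes at every order greater than $1$. The proof uses only the union bound, Kolmogorov's zero-one law and the fact that conditioning does not increase entropy. We also derive their approximation theorems for exponentially forgetting processes from a single estimate, with improved rates.
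\end{abstract}

\section{Introduction}

Let $Z=\{Z_n\}_{n=1}^\infty$ be a stationary process with finitely many values, and write $p(z_1^n)$ for the probability that $Z_1^n\triangleq(Z_1,\dots,Z_n)$ equals $z_1^n$. With logarithms to base $2$, the {\em R\'enyi entropy}~\cite{renyi} of order $\alpha\neq1$ and the {\em Shannon entropy} of $Z_1^n$ are
$$
H_\alpha(Z_1^n)\triangleq\frac{1}{1-\alpha}\log\sum_{z_1^n}p^\alpha(z_1^n),
\qquad
H(Z_1^n)\triangleq-\sum_{z_1^n}p(z_1^n)\log p(z_1^n),
$$
and one sets $H_1\triangleq H$. The corresponding {\em rates} are
$$
H_\alpha(Z)\triangleq\lim_{n\to\infty}\frac{H_\alpha(Z_1^n)}{n},
\qquad
H(Z)\triangleq\lim_{n\to\infty}\frac{H(Z_1^n)}{n}.
$$
The second limit always exists; the existence of the first has to be proved. Since $H_\alpha(Z_1^n)$ is continuous at $\alpha=1$ for each $n$, one might expect the same of the rate. Wu, Li, Xu and Han~\cite{wlxh} formulated this expectation as follows, and then refuted it.

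\begin{conj}[disproved in \cite{wlxh}]\label{conj}
Every stationary ergodic process $Z$ over a finite alphabet satisfies $\lim_{\alpha\to1}H_\alpha(Z)=H(Z)$.
\end{conj}

Positive results are available for ergodic finite-state Markov chains~\cite{rac} and, for orders $\alpha\geq1$, for weakly $\psi$-mixing processes~\cite{hv}. The main theorem of~\cite{wlxh}, however, provides a binary stationary ergodic process with
\begin{equation}\label{goal}
H(Z)>1/2\qquad\mbox{and}\qquad H_\alpha(Z)=0\quad\mbox{for all }\alpha>1.
\end{equation}
The R\'enyi entropy rate vanishes because the probability of the all-one word decays subexponentially in its length. The work lies in making this compatible with ergodicity and large entropy. In~\cite{wlxh} this is done by cutting and stacking, with an estimate of the entropy lost at each stage and a semicontinuity argument for the limit.

The same mechanism has appeared elsewhere. In the physics of intermittent chaos, a phase transition of the R\'enyi entropies at order $1$ was studied by Sz\'epfalusy, T\'el, Csord\'as and Kov\'acs~\cite{stck} and, for a binary renewal model with power-law gaps, by Sato and Honda~\cite{sh}. Renewal processes give the shortest earlier route to (\ref{goal}) that we know of. For example, one can use the process that Bianchi and He~\cite{bh} recently employed in another context, whose gap distribution is a mixture of a geometric law and a power law. That route draws on renewal theory for the stationary process and its run probabilities, and on Abramov's formula for its entropy. Closest in spirit to our construction is the work of Shields~\cite{shields}, who created very long repeated blocks by a stationary coding of a given ergodic process. As D\k{e}bowski~\cite{deb} points out, this coding can be made to lose arbitrarily little entropy.

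Our contribution is a proof of (\ref{goal}), with $1/2$ replaced by any number less than $1$, that needs no limiting construction, no renewal theory and no entropy formula. We take independent fair bits and overwrite them with ones on a random union of intervals. The result is a function of an i.i.d.\ sequence, hence stationary and ergodic. A single long interval produces the all-one word, and each position that is not overwritten carries one bit of entropy. The random set is a familiar object, namely a discrete Boolean model~\cite{mr}, or equivalently the set of busy times of an infinite-server queue with time reversed. The last step, from the all-one word to $H_\alpha(Z)=0$, is the one used in~\cite{wlxh}.

The paper~\cite{wlxh} also contains positive results for uniformly bounded, exponentially forgetting processes. For these, the defining sequence converges at rate $O(n^{-\gamma})$ for each $\gamma<1$. The R\'enyi entropy rates of the Markov approximations converge as well, and do so exponentially if the forgetting is fast enough. We observe that the classical bounded distortion argument for Gibbs measures~\cite{bowen}, combined with subadditivity as in~\cite{hv}, gives the rate $O(n^{-1})$ and removes the restriction on the speed of forgetting.

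We treat the positive results in Section~\ref{special} and the main theorem in Section~\ref{general}. The two sections can be read independently, and neither uses any result of~\cite{wlxh}.

\section{R\'enyi Entropy Rate of Exponentially Forgetting Processes}\label{special}

Fix a real number $\alpha\neq1$. Throughout this section, $Y$ is a stationary process over a finite alphabet for which there are constants $C_L,C_F>0$ and $0<\rho_F<1$ with the following properties:
\begin{enumerate}
\item[$(i)$] $p(y_k|y_1^{k-1})\geq C_L$ for every word $y_1^k$;
\item[$(ii)$] whenever two words $y_1^k$ and $\hat y_1^{\hat k}$ end in the same $n\geq1$ symbols,\footnote{In~\cite{wlxh} this condition is printed with the first $n$ symbols agreeing. We state it in the form in which it is used in the proofs there.}
$$
\bigl|p^\alpha(y_k|y_1^{k-1})-p^\alpha(\hat y_{\hat k}|\hat y_1^{\hat k-1})\bigr|\leq C_F\rho_F^n.
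$$
\end{enumerate}
Conditioning on the empty word means no conditioning. By $(i)$, both terms on the left of $(ii)$ are at least $c\triangleq\min\{1,C_L^\alpha\}$. Put $K\triangleq C_F/(c\ln2)$. Applying $(ii)$ to the words $y_1^k$ and $y_{k-m}^k$, and then the mean value theorem to the logarithm, we obtain
\begin{equation}\label{key}
\left|\log\frac{p^\alpha(y_k|y_1^{k-1})}{p^\alpha(y_k|y_{k-m}^{k-1})}\right|\leq K\rho_F^m,
\qquad 0\leq m<k.
\end{equation}
Both theorems below come from summing this estimate along a word.

\subsection{Convergence of the Defining Sequence}

\begin{thm}\label{defining}
The rate $H_\alpha(Y)$ exists, and for all $n\geq1$,
$$
\left|\frac{H_\alpha(Y_1^n)}{n}-H_\alpha(Y)\right|\leq\frac{K}{|1-\alpha|(1-\rho_F)\,n}.
$$
\end{thm}

\begin{proof}
Let $D\triangleq K/(1-\rho_F)$ and $S_n\triangleq\log\sum_{y_1^n}p^\alpha(y_1^n)$. By (\ref{key}), every word $y_1^{n+l}$ satisfies
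$$
\left|\log\frac{p^\alpha(y_1^{n+l})}{p^\alpha(y_1^n)\,p^\alpha(y_{n+1}^{n+l})}\right|
=\left|\sum_{m=0}^{l-1}\log\frac{p^\alpha(y_{n+m+1}|y_1^{n+m})}{p^\alpha(y_{n+m+1}|y_{n+1}^{n+m})}\right|\leq D.
$$
Thus $p^\alpha(y_1^{n+l})$ is within a factor $2^D$ of $p^\alpha(y_1^n)\,p^\alpha(y_{n+1}^{n+l})$. Summing over all words and using stationarity gives $|S_{n+l}-S_n-S_l|\leq D$. Hence $\{S_n+D\}$ is subadditive and $\{S_n-D\}$ is superadditive. By Fekete's lemma, $S_n/n$ converges to
$$
s=\inf_n\frac{S_n+D}{n}=\sup_n\frac{S_n-D}{n}.
$$
So $|S_n/n-s|\leq D/n$, and division by $|1-\alpha|$ completes the proof.
\end{proof}

\subsection{Convergence of the Markov Approximations}

For $m\geq1$, the $m$-th order {\em Markov approximation} $Y^{(m)}$ is the stationary $m$-th order Markov chain with the same $(m+1)$-dimensional distribution as $Y$. Explicitly, its distribution is
$$
p^{(m)}(y_1^n)=\prod_{k=1}^n p\bigl(y_k\big|y_{\max\{1,k-m\}}^{k-1}\bigr).
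$$

\begin{thm}\label{markov}
For all $m\geq1$, the rate $H_\alpha(Y^{(m)})$ exists and
$$
\bigl|H_\alpha(Y^{(m)})-H_\alpha(Y)\bigr|\leq\frac{K\rho_F^m}{|1-\alpha|}.
$$
\end{thm}

\begin{proof}
Suppose that two words end in the same $n$ symbols, and discard all but the last $m+1$ symbols of each. The resulting words either coincide or still end in the same $n$ symbols. Therefore $Y^{(m)}$ inherits $(ii)$ as well as $(i)$, and its rate exists by Theorem~\ref{defining}.

Now compare $p^\alpha(y_1^n)$ and $(p^{(m)}(y_1^n))^\alpha$ factor by factor. By (\ref{key}), they are within a factor $2^{nK\rho_F^m}$ of each other, and hence so are their sums over $y_1^n$. Take logarithms, divide by $|1-\alpha|\,n$ and let $n\to\infty$.
\end{proof}

\section{R\'enyi Entropy Rate of Overwritten Coin Tosses: A Counterexample to Conjecture~\ref{conj}}\label{general}

In this section, we define the process, check three properties of it, and deduce the main theorem.

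\subsection{Construction of the Process}

Fix $0<\epl<1$ and let
$$
a_k\triangleq\frac{\epl}{k(k+1)},\qquad k\geq1,
$$
so that $\{a_k\}$ is decreasing and has sum $\epl$. Let $B_1,B_2,\dots$ be uniform on $\{0,1\}$ and $U_1,U_2,\dots$ be uniform on $[0,1]$, all mutually independent. Define
\begin{equation}\label{def}
M_n\triangleq
\begin{cases}
1&\mbox{if $U_{n+k-1}\leq a_k$ for some $k\geq1$},\\
0&\mbox{otherwise},
\end{cases}
\qquad Z_n\triangleq\max\{B_n,M_n\}.
\end{equation}
In words, whenever $U_j\leq a_k$, the bits in positions $j-k<n\leq j$ are overwritten with ones.

\subsection{Properties of $Z$}

\begin{pr}\label{properties}
The process $Z$ in (\ref{def}) has the following properties:
\begin{enumerate}
\item[(A)] $Z$ is stationary and ergodic;
\item[(B)] $P(Z_1=\cdots=Z_n=1)\geq a_n$ for all $n\geq1$;
\item[(C)] $H(Z)\geq1-\epl$.
\end{enumerate}
\end{pr}

\begin{proof}
$(A)$ The pairs $\xi_n\triangleq(B_n,U_n)$ are i.i.d., and $Z_n=f(\xi_n,\xi_{n+1},\dots)$ for a measurable function $f$ that does not depend on $n$. So $Z$ is stationary. If $E\subseteq\{0,1\}^{\mathbb N}$ is a shift-invariant Borel set, then for every $n$ the event $\{Z_1^\infty\in E\}=\{Z_n^\infty\in E\}$ is determined by $\xi_n,\xi_{n+1},\dots$. By Kolmogorov's zero-one law, its probability is $0$ or $1$.

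$(B)$ With probability $a_n$ we have $U_n\leq a_n$. In that case $U_n\leq a_{n-i+1}$ for each $1\leq i\leq n$, so that $Z_i=M_i=1$.

$(C)$ The union bound gives $P(M_i=1)\leq\sum_k a_k=\epl$. Given $M_1^n$, the symbols $Z_i$ with $M_i=1$ equal $1$. The others are independent fair bits, because $B_1^n$ is independent of $M_1^n$. Hence
\[
H(Z_1^n)\geq H(Z_1^n|M_1^n)=\sum_{i=1}^nP(M_i=0)\geq(1-\epl)n.\qedhere
\]
\end{proof}

\subsection{Gap between $\lim_{\alpha\to1^+}H_\alpha(Z)$ and $H(Z)$}

Any choice of $\epl<1/2$ in the following theorem gives (\ref{goal}), the main theorem of~\cite{wlxh}.

\begin{thm}\label{main}
For the binary stationary ergodic process $Z$ in (\ref{def}), the rate $H_\alpha(Z)$ exists for every $\alpha\in[1,\infty)$ and equals $0$ for every $\alpha>1$. In particular,
$$
\lim_{\alpha\to1^+}H_\alpha(Z)=0<1-\epl\leq H(Z).
$$
\end{thm}

\begin{proof}
The rate $H_1(Z)=H(Z)$ exists by stationarity and is at least $1-\epl$ by Property $(C)$. For $\alpha>1$, Property $(B)$ gives $a_n^\alpha\leq\sum_{z_1^n}p^\alpha(z_1^n)\leq1$, that is,
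$$
0\leq H_\alpha(Z_1^n)\leq\frac{\alpha}{\alpha-1}\log\frac{n(n+1)}{\epl}.
$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{rem}
Replacing the maximum in (\ref{def}) by a minimum shows that Conjecture~\ref{conj} also fails from the left. The process $W_n\triangleq\min\{B_n,M_n\}$ is stationary and ergodic by the argument for $(A)$. Since $P(W_1=1)\leq\epl/2<1/2$, we have $H(W)\leq H(W_1)<1$. On the event $\{U_n\leq a_n\}$ we have $W_1^n=B_1^n$, so each binary word of length $n$ has probability at least $a_n2^{-n}$. For $0<\alpha<1$ this yields
$$
n+\frac{\alpha}{1-\alpha}\log a_n\leq H_\alpha(W_1^n)\leq n,
$$
and therefore $H_\alpha(W)=1>H(W)$.
\end{rem}

\end{document}
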